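\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\St}{\mathcal{P}}

\title[Flat structure and Steenrod operations]
{Saito's flat structure and Steenrod operations for finite complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The orbit space of a duality group carries a natural Saito structure. Its flat coordinates are the good basic invariants studied by Satake and by Konishi and Minabe.
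If the group is defined over $\Zp$ and $p$ exceeds the Coxeter number $h$, its ring of invariants modulo $p$ is the cohomology of the classifying space of a compact Lie group or of a $p$-compact group.
We prove that the Steenrod operations on this ring and the Saito structure modulo $p$ determine each other by explicit formulas.
First, for every $p\nmid h$, we show that the descendant vector fields of the Saito structure satisfy Dwork congruences and reduce to Steenrod operations.
For $p>h$ we deduce a closed Wu formula which is the same for all types.
Conversely, for $p\equiv 1 \bmod h$, we recover the good basic invariants and the potential from the operation $\St^1$.
Finally we identify higher Whitehead products in the classifying space with descendant correlators. In particular, Samelson products are given by the multiplication of the Saito structure.
\end{abstract}
\maketitle

%%%%%%%%%%%%%
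\section{Introduction}
%%%%%%%%%%%%%
Around 1980, K.\,Saito discovered that the ring of invariants of an irreducible finite Coxeter group has distinguished ``flat'' generators \cite{Saito}, \cite{SYS}.
Dubrovin showed that they are the flat coordinates of a Frobenius manifold \cite{Dub1}, \cite{Dub2}.
Apart from the metric, this structure exists for all duality groups, that is, for all well-generated irreducible complex reflection groups \cite{KaMS}, \cite{AL1}, \cite{KMS}. It is called the natural Saito structure.
Satake \cite{Satake} for Coxeter groups, and Konishi--Minabe \cite{KM} for duality groups, described it by the Taylor expansion of {\it good basic invariants} at a regular vector.
In types $ADE$ the Taylor coefficients of the potential have a well-known meaning in topological field theory. Already in \cite{Dub2}, Dubrovin asked what they encode for the other groups.

The same rings of invariants carry a second structure, of topological origin.
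Let $G\subset GL_n(\Zp)$ be a finite reflection group of order prime to $p$.
Then $\Fp[u^1,\ldots,u^n]^G$ is the mod $p$ cohomology of a space $B$ \cite{CE}.
For a Weyl group, $B$ is the $p$-completed classifying space of the compact Lie group. In general it is the classifying space of a $p$-compact group.
The Steenrod operation $\St^1$ acts on this ring as the derivation $\sum_j(u^j)^p\,\partial/\partial u^j$.
A {\it Wu formula} expresses $\St^1$ in terms of basic invariants.
For the classical groups such formulas come from symmetric functions \cite{BS}, \cite{Shay}.
For the exceptional groups, the coefficients needed in homotopy theory have been computed separately for each group and prime \cite{HK}, \cite{KK}, \cite{HKO}.

In this article we show that these two structures determine each other.
Let $G$ be a duality group with degrees $h=d_1>d_2\geq\cdots\geq d_n$ and good basic invariants $x=(x^1,\ldots,x^n)$.
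Let $U$ be the matrix of the multiplication by the Euler vector field, and put $\Lambda=\mathrm{diag}(d_1-1,\ldots,d_n-1)$.
For $p>h$ we prove the Wu formula
\begin{equation}\label{intro-wu}
\St^1x=\kappa\, U(\Lambda-hI)^{-1}U(\Lambda-2hI)^{-1}U\cdots(\Lambda-mhI)^{-1}U\bm{e}_{\delta}~.
\end{equation}
Here $m=\lfloor p/h\rfloor$, the index $\delta$ is determined by $d_\delta\equiv 1-p \bmod h$, and $\kappa\in\Fp^{\times}$ depends on the scaling of $x$.
Thus one matrix $U$, defined in characteristic zero, gives the Steenrod operations at all these primes.
When $p=h+1$, as for $E_8$ and $H_4$ at $31$ or $G_{34}$ at $43$, the formula becomes
$$
\St^1x^{\gamma}=\kappa\,(d_\gamma-1)\Big(\sum_{\alpha}x^{\alpha}\frac{\partial}{\partial x^{\alpha}}-1\Big)\mathcal{G}^{\gamma}~,
$$
where $\mathcal{G}$ is the potential vector field.
In the other direction, for $p\equiv1 \bmod h$ the good basic invariants are the solutions of an eigenvalue problem built from $\St^1$.
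The Taylor coefficients of the Saito structure thereby acquire a topological meaning, also for non-crystallographic and non-real groups: they compute Whitehead products in $B$.

The article has three parts.

The first part (\S\ref{sec:pre1}--\S\ref{sec:desc}) takes place in characteristic zero.
In \S\ref{sec:pre1} we state the results of \cite{KMS} and \cite{KM} that we use.
In \S\ref{sec:desc} we introduce the descendant vector fields and derive their differential equation on $V$.
This part adapts known ideas. For Coxeter groups the descendants are Dubrovin's deformed flat coordinates \cite{Dub1}, and the equation is that of twisted periods \cite{Dub3}. Feigin--Silantyev \cite{FS} identified its polynomial solutions with singular polynomials of the rational Cherednik algebra.
Closely related vector fields for duality groups appear in \cite{HMRS}.

The second part (\S\ref{sec:pre2}--\S\ref{sec:wu}) contains the main results.
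After two lemmas in \S\ref{sec:pre2}, we prove in \S\ref{sec:frob} that the descendant vector fields of degrees $1,p,p^2,\ldots$ satisfy Dwork congruences and reduce to the powers of the Frobenius map (Theorem \ref{main}).
This holds for all $p\nmid h$, even if $p$ divides $|G|$.
In \S\ref{sec:wu} we characterize good basic invariants by $\St^1$ (Theorem \ref{good}), prove \eqref{intro-wu} (Theorem \ref{wu}), and recover the potential (Corollary \ref{potential}).
Two earlier lines of work are related in spirit. In type $A$, singular polynomials which deform $p$-th powers occur in the theory of Cherednik algebras in characteristic $p$ \cite{DS}.
In symplectic topology, quantum Steenrod operations agree with the $p$-curvature of the quantum connection \cite{Rez}; those operations act on the tangent spaces of the Frobenius manifold, whereas ours act on its ring of functions.
We know of no earlier relation between flat invariants and Steenrod operations.

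The third part (\S\ref{sec:top}--\S\ref{sec:ex}) gives applications and examples.
In \S\ref{sec:top} we express the Chern character of $B$ by descendants (Corollary \ref{chern}) and compute Whitehead products (Theorem \ref{whitehead}, Corollary \ref{samelson}).
In \S\ref{sec:ex} we check the formulas for $G_5$, $G(6,6,2)$ and $G(l,l,3)$.

Primes dividing $h$ are not treated. Of the main results, only Theorem \ref{good} also covers groups which are not duality groups.

%%%%%%%%%%%%%
\section{Preliminary I}\label{sec:pre1}
%%%%%%%%%%%%%
\subsection{Notations}
Throughout, $G$ is a nontrivial irreducible finite complex reflection group acting on $V=\C^n$, with degrees $d_1\geq\cdots\geq d_n\geq2$. We put
$$h=d_1~,\qquad \Lambda=\mathrm{diag}(d_1-1,\ldots,d_n-1)~.$$
\begin{itemize}
\item $u=(u^1,\ldots,u^n)$ are the standard coordinates of $V$, and $\bm{e}_\alpha$ is the $\alpha$-th unit column vector.
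\item For $a\in\mathbb{Z}_{\geq0}^n$ we use the multi-index notation $|a|$, $a!$, $u^a$, and $a\cdot d=\sum_\alpha a_\alpha d_\alpha$.
\item For basic invariants $x$ with $\deg x^\alpha=d_\alpha$, we write $\partial_\alpha=\partial/\partial x^\alpha$ and
$$E=\sum_\alpha d_\alpha x^\alpha\partial_\alpha~,\qquad R=\sum_\alpha x^\alpha\partial_\alpha~.$$
\item A vector field $\sum_\gamma Y^\gamma\partial_\gamma$ on $V/G$ is identified with the column vector $(Y^\gamma)$. A vector field on $V$ is identified with a map $V\to V$.
\item $\mathcal{A}$ is the set of reflection hyperplanes. For $H\in\mathcal{A}$, $L_H$ is a linear form with kernel $H$, $G_H$ is the pointwise stabilizer of $H$, and $e(H)=|G_H|$.
\end{itemize}
We also set
$$\rho_H=\sum_{s\in G_H}(I-s)~.$$
This is $e(H)$ times the projection along $H$ onto the root line of $H$.

\subsection{Good basic invariants}\label{sec:goodpre}
An {\it admissible triplet} $(g,\zeta,q)$ consists of $g\in G$, a primitive $h$-th root of unity $\zeta$, and a vector $q$ on no reflection hyperplane such that $gq=\zeta q$.
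We always assume that an admissible triplet exists and that $d_1>d_2$.
This holds for the duality groups and for $G_{12},G_{13},G_{22},G_{31}$ \cite[\S3.3]{KM}.

The eigenvalues of $g$ are the $\zeta^{1-d_\alpha}$, so $\zeta$ is a simple eigenvalue.
Choose corresponding eigenvectors $q_1=q,q_2,\ldots,q_n$ forming a basis, and let $z=(z^1,\ldots,z^n)$ be the dual coordinates.
Basic invariants $x$ are {\it good} if
\begin{equation}\label{gooddef}
\frac{\partial^ax^\alpha}{\partial z^a}(q)=0\quad\text{whenever } a\cdot d=d_\alpha,~|a|\geq2~.
\end{equation}
They are {\it compatible} with $z$ if the Jacobian matrix $J=(\partial x^\alpha/\partial z^\beta)$ satisfies $J(q)=I$.

\begin{theorem}[{\cite[Proposition 4.2, Theorems 4.7, 4.13, Lemmas 4.4, 4.11]{KM}}]\label{KM1}\
\begin{enumerate}
\item Any set of basic invariants is made good and compatible by the linear change $J(q)^{-1}$ followed by a unitriangular polynomial change. The second step divides only by the numbers $a!$ with $a$ as in \eqref{gooddef}.
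\item The linear span $\mathcal{I}$ of a set of good basic invariants depends only on $G$.
\item Let $x$ be good and compatible. Then $x(q)=(1/h,0,\ldots,0)$. For $|a|\geq2$, the derivative $\frac{\partial^ax^\alpha}{\partial z^a}(q)$ vanishes unless $a\cdot d\in d_\alpha+h\mathbb{Z}_{\geq1}$.
\end{enumerate}
\end{theorem}

\subsection{The natural Saito structure}
Let $G$ be a duality group.
The discriminant $\Delta=\prod_HL_H^{e(H)}$ is a reduced polynomial in $x$ of weighted degree $nh$. We normalize it to be monic of degree $n$ in $x^1$ \cite[\S5]{KM}.
Let $\nabla$ be the trivial connection of $V$. Off the reflection hyperplanes, write $\nabla_{\partial_\alpha}Y=\partial_\alpha Y+\Omega_\alpha Y$.

\begin{theorem}[{\cite{KMS}, \cite[\S5, Theorems 7.3, 7.5, Corollary 7.7]{KM}}]\label{KM2}
Let $x$ be a set of good basic invariants.
\begin{enumerate}
\item $\Omega_1$ is invertible, and $\sum_\alpha d_\alpha x^\alpha\Omega_\alpha=-\Lambda$.
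\item The matrices $C_\alpha=\Omega_1^{-1}\Omega_\alpha$ commute with each other and have entries in $\C[x^2,\ldots,x^n]$. Their $(\gamma,\beta)$-entries are $C^\gamma_{\alpha\beta}=\partial_\alpha\partial_\beta\mathcal{G}^\gamma$, where $\mathcal{G}^\gamma\in\C[x]$ is homogeneous of degree $d_\gamma+h$.
\item If $x$ is compatible with $z$, then
$$\mathcal{G}^\gamma=\frac1{d_\gamma-1}\sum_{a\cdot d=d_\gamma+h}\frac{\partial^ax^\gamma}{\partial z^a}(q)\,\frac{x^a}{a!}~.$$
\end{enumerate}
\end{theorem}

The multiplication of the natural Saito structure is $\partial_\alpha*Y=C_\alpha Y$. It is commutative and associative, with unit $\partial_1$.
Let $U=\sum_\alpha d_\alpha x^\alpha C_\alpha$ be the matrix of $E*$. By (1) and (2),
\begin{equation}\label{Omega}
\Omega_\alpha=-\Lambda U^{-1}C_\alpha~.
\end{equation}

%%%%%%%%%%%%%
\section{Descendant vector fields}\label{sec:desc}
%%%%%%%%%%%%%
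In this section $G$ is a duality group and $x$ is a set of good basic invariants.

\subsection{Definition}
\begin{lemma}\label{Y}
For $1\leq\delta\leq n$ there is a unique sequence $Y_{\delta,j}\in\C[x]^n$ $(j\geq0)$ with
$$Y_{\delta,0}=\bm{e}_\delta~,\qquad \partial_\alpha Y_{\delta,j}=C_\alpha Y_{\delta,j-1}~,\quad Y_{\delta,j}(0)=0\quad(j\geq1)~.$$
It has the following properties.
\begin{enumerate}
\item $Y_{\delta,j}^\gamma$ is homogeneous of degree $jh+d_\gamma-d_\delta$, and for $j\geq 1$
\begin{equation}\label{recursion}
\big(\Lambda+(jh+1-d_\delta)I\big)Y_{\delta,j}=UY_{\delta,j-1}~.
\end{equation}
\item On the $x^1$-axis, $Y_{\delta,j}=(x^1)^j\bm{e}_\delta/j!$.
\item $\partial_{\alpha_1}\cdots\partial_{\alpha_r}Y_{\delta,j}(0)$ is zero for $r<j$, and equals $C_{\alpha_1}(0)\cdots C_{\alpha_j}(0)\bm{e}_\delta$ for $r=j$.
\item $Y_{1,1}^\gamma=x^\gamma$ and $Y_{1,2}^\gamma=(R-1)\mathcal{G}^\gamma$.
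\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y_{\delta,-1}=0$. By Theorem \ref{KM2} (2),
$$\partial_\beta(C_\alpha Y_{\delta,j-1})=(\partial_\beta C_\alpha)Y_{\delta,j-1}+C_\alpha C_\beta Y_{\delta,j-2}$$
is symmetric in $\alpha,\beta$. So $Y_{\delta,j}$ exists and is unique, by induction.
Its degree follows from $\deg C^\gamma_{\alpha\beta}=h+d_\gamma-d_\alpha-d_\beta$, and \eqref{recursion} is Euler's identity.
(2) follows from $C_1=I$.
By induction, $Y_{\delta,j}$ equals $(\sum_\alpha x^\alpha C_\alpha(0))^j\bm{e}_\delta/j!$ up to terms of order greater than $j$. This gives (3).
For (4), use $C_\alpha\bm{e}_1=\bm{e}_\alpha$ and $\sum_\beta C^\gamma_{\alpha\beta}x^\beta=R\,\partial_\alpha\mathcal{G}^\gamma=\partial_\alpha(R-1)\mathcal{G}^\gamma$.
\end{proof}

\begin{definition}
For $k\geq1$ put $N=kh+1-d_\delta$. We call
$$X_{\delta,k}=UY_{\delta,k-1}=(\Lambda+NI)Y_{\delta,k}$$
a {\it descendant vector field} of degree $N$. It is nonzero by Lemma \ref{Y} (2).
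\end{definition}

\subsection{The differential equation on $V$}
The dual multiplication is $a\star b=U^{-1}(a*b)$.
The formula in (2) below is due to Dubrovin \cite{Dub3} for Coxeter groups and to Arsie--Lorenzoni \cite{AL2} in general. We include a proof in our normalization.

\begin{lemma}\label{dual}\
\begin{enumerate}
\item For $Y\in\C[x]^n$, the vector field $UY$ lifts to a polynomial vector field on $V$.
\item For vector fields $a,b$ on $V$,
$$a\star b=\frac1h\sum_{H\in\mathcal{A}}\frac{L_H(a)}{L_H}\,\rho_Hb~.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta_c$ be the irreducible factor of $\Delta$ belonging to an orbit $c\subset\mathcal{A}$, and put $e_c=e(H)$ for $H\in c$.
Since $\det J$ is a constant multiple of $\prod_HL_H^{e(H)-1}$, we have
$$\mathrm{tr}\,\Omega_1=-\partial_1\log\det J=-\sum_c\Big(1-\frac1{e_c}\Big)\frac{\partial_1\Delta_c}{\Delta_c}~.$$
Each $\Delta_c$ has positive degree in $x^1$, because $\Delta$ is monic. So by \eqref{Omega}, $U^{-1}$ has a pole along every component of the discriminant.
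Hence $\Delta$ divides $\det U$, and comparing degrees gives $\det U=h^n\Delta$.

Take a point of $H$ which lies on no other hyperplane and at which $\partial_1\Delta\neq0$. We work near its image in $V/G$.
The matrix $U-hx^1I$ does not depend on $x^1$, so $0$ is a simple eigenvalue of $U$ at this point.
Let $t$ be the nearby eigenvalue and $\Pi$ its spectral projector.
As $\Pi$ commutes with all $C_\alpha$, we have $\Pi a=a*\varepsilon=\chi(a)\varepsilon$ for an idempotent $\varepsilon$ and a $1$-form $\chi$ with $\chi(a*b)=\chi(a)\chi(b)$.
From $\partial_\alpha C_\beta=\partial_\beta C_\alpha$ and homogeneity we get $\partial_\alpha U=hC_\alpha+[\Lambda,C_\alpha]$. Therefore
$$\partial_\alpha t=\mathrm{tr}(\Pi\,\partial_\alpha U)=h\chi(\partial_\alpha)~.$$
Thus $dt=h\chi$, and there are local coordinates $(t,y^2,\ldots,y^n)$ with $\varepsilon=h\,\partial/\partial t$.
The operator $U$ is invertible on $\ker\chi$, which is spanned by the $\partial/\partial y^j$.

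On $V$ we have local coordinates $(w,y^2,\ldots,y^n)$ with $t=w^{e(H)}$, in which $G_H$ acts by scaling $w$. In particular $\partial/\partial w$ spans the root line at the points of $H$.
Modulo holomorphic combinations of the $\partial/\partial y^j$,
$$UY\equiv t\chi(Y)\varepsilon=\frac{h\chi(Y)}{e(H)}\,w\frac{\partial}{\partial w}~,\qquad
a\star b\equiv\frac{\chi(a)\chi(b)}t\,\varepsilon=\frac{e(H)}h\,\frac{dw(a)\,dw(b)}{w}\frac{\partial}{\partial w}~.$$
So the rational vector field $UY$ on $V$ has no pole, which proves (1).
Likewise, the difference of the two sides of (2) is a rational tensor without poles. Its coefficients in linear coordinates are homogeneous of degree $-1$, so it vanishes.
\end{proof}

\begin{proposition}\label{equation}
A descendant vector field $X$ of degree $N$ is a $G$-equivariant homogeneous polynomial map $V\to V$ of degree $N$, and
\begin{equation}\label{dX}
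dX=\frac Nh\sum_{H\in\mathcal{A}}\frac{\rho_HX}{L_H}\,dL_H~.
\end{equation}
Each $\rho_HX/L_H$ is a polynomial map.
\end{proposition}
\begin{proof}
The first assertion follows from Lemma \ref{dual} (1) and Lemma \ref{Y} (1). By equivariance $X(H)\subset H$, so $L_H$ divides $\rho_HX$.
For $X=X_{\delta,k}$, the two expressions for $X$ and \eqref{Omega} give
$$\nabla_{\partial_\alpha}X=(\Lambda+NI)C_\alpha Y_{\delta,k-1}-\Lambda C_\alpha Y_{\delta,k-1}=NC_\alpha Y_{\delta,k-1}=N\,\partial_\alpha\star X~.$$
Now apply Lemma \ref{dual} (2).
\end{proof}

%%%%%%%%%%%%%
\section{Preliminary II}\label{sec:pre2}
%%%%%%%%%%%%%
From now on $p$ is a prime, and we fix a field embedding $\Qp\subset\C$.
A polynomial, a polynomial map or a differential form is {\it integral} if its coefficients in $u$ lie in $\Zp$.
Put $u^{[N]}=((u^1)^N,\ldots,(u^n)^N)$.
A {\it Frobenius lift} is an integral map $\varphi:V\to V$ with $\varphi\equiv u^{[p]} \bmod p$.
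This notion is invariant under changes of coordinates in $GL_n(\Zp)$.

\begin{lemma}\label{L1}
Let $f\in\Zp[u]$ satisfy $df\equiv0 \bmod p^i$.
\begin{enumerate}
\item If $f$ is homogeneous of degree $p^i$, then modulo $p$ it is a linear combination of the $(u^j)^{p^i}$.
\item For Frobenius lifts $\varphi,\sigma$, we have $f\circ\varphi\equiv f\circ\sigma \bmod p^{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $cu^a$ be a nonconstant term of $f$, and let $p^s$ be the largest power of $p$ dividing all the $a_j$. Then $cp^s\equiv0 \bmod p^i$.
If $c$ is a unit, this forces $s\geq i$, and (1) follows.
For (2), note that $\varphi^a\equiv\sigma^a \bmod p^{s+1}$.
\end{proof}

\begin{lemma}\label{L2}
Let $\omega$ be an integral $1$-form with $d\omega\equiv0 \bmod p^r$, and let $\varphi,\sigma$ be Frobenius lifts.
Then $p^{-1}\varphi^*\omega$ and $p^{-1}\sigma^*\omega$ are integral, and
$$p^{-1}\varphi^*\omega-p^{-1}\sigma^*\omega\equiv df \mod p^r$$
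for some $f\in\Zp[u]$.
\end{lemma}
\begin{proof}
The first assertion holds because $d\varphi\equiv d\sigma\equiv0 \bmod p$.
Write $\varphi=\sigma+p\xi$ and $\varphi_t=\sigma+pt\xi$. The homotopy formula reads
$$\varphi^*\omega-\sigma^*\omega=d\int_0^1\omega_{\varphi_t}(p\xi)\,dt+\int_0^1(d\omega)_{\varphi_t}(p\xi,d\varphi_t)\,dt~,$$
where $d$ is taken in the variables $u$.
The first integrand is $p$ times a polynomial in $pt$ with integral coefficients. The second is $p^{r+1}$ times such a polynomial.
The lemma follows since $\int_0^1(pt)^jdt=p^j/(j+1)\in\Zp$.
\end{proof}

%%%%%%%%%%%%%
\section{Descendant vector fields and the Frobenius map}\label{sec:frob}
%%%%%%%%%%%%%
From here on we assume $G\subset GL_n(\Zp)$. Each $L_H$ is chosen integral and nonzero modulo $p$.

Every automorphism of $\C$ over $\Qp$ carries admissible triplets to admissible triplets, and good basic invariants to good basic invariants.
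So by Theorem \ref{KM1} (2), the space $\mathcal{I}$ is defined over $\Qp$. We take $x$ with coefficients in $\Qp$.

For the rest of this section $G$ is a duality group and $p\nmid h$.
The $C_\alpha$ and the descendant vector fields then have coefficients in $\Qp$.

\subsection{Statement}
\begin{lemma}\label{L3}\
\begin{enumerate}
\item For each $i\geq0$ there is exactly one pair $(\delta,k)$ such that $X_{\delta,k}$ has degree $p^i$. It has $k=\lfloor p^i/h\rfloor+1$.
\item Let $Z:V\to V$ be integral and homogeneous of degree $p^i$. Suppose that $Z$ is $G$-equivariant modulo $p$ and that $dZ\equiv0 \bmod p^i$. Then $Z\equiv c\,u^{[p^i]} \bmod p$ for some $c\in\Zp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The characteristic polynomial of $g$ has coefficients in $\Qp$, and $\zeta^{p^i}$ is conjugate to $\zeta$ over $\Qp$.
So $\zeta^{p^i}$ is a simple eigenvalue of $g$. This means that exactly one $\delta$ satisfies $1-d_\delta\equiv p^i \bmod h$.
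The value of $k$ follows from $kh=p^i+d_\delta-1$ and $0<d_\delta-1<h$.

(2) By Lemma \ref{L1} (1), $Z\equiv Au^{[p^i]}$ for a matrix $A$ over $\Fp$. The map $u^{[p^i]}$ is equivariant modulo $p$, so $A$ commutes with $G$.

By Schur's lemma, for each orbit $c\subset\mathcal{A}$ we have $\sum_{H\in c}\rho_H=h_cI$ with $h_c\in\Zp$.
Taking traces gives $\sum_ch_c=\frac1n\sum_He(H)=h$, so some $h_c$ is a unit.
For $H$ in this orbit, the reductions of the $\rho_H$ are conjugate and have nonzero sum. Hence they have rank one.
They commute with $A$, so $A\rho_H=\lambda\rho_H$ with $\lambda\in\Fp$ independent of $H\in c$.
Summing over $c$ gives $A=\lambda I$.
\end{proof}

\begin{theorem}\label{main}
Let $G\subset GL_n(\Zp)$ be a duality group with $p\nmid h$.
The descendant vector fields of degrees $p^i$ $(i\geq0)$ have integral scalar multiples $X^{(i)}$ such that $X^{(0)}=u$ and
\begin{equation}\label{dwork}
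X^{(i)}(u)\equiv X^{(i-1)}(u^{[p]}) \mod p^i\qquad(i\geq1)~.
\end{equation}
In particular, as a derivation of $\Fp[u]$, the reduction of $X^{(i)}$ is
$$\sum_{j=1}^n(u^j)^{p^i}\frac{\partial}{\partial u^j}~.$$
\end{theorem}

For $i=1$ this derivation is the Steenrod operation $\St^1$ (read $Sq^2$ if $p=2$). For $i>1$ it is Milnor's operation $\St^{\Delta_i}$.

\subsection{Proof of Theorem \ref{main}}
{\it Step 1: reduction modulo $p$.}
For $i=0$ take $X^{(0)}=X_{1,1}=E$, which is the identity map $u$.
For $i\geq1$, scale the descendant vector field of degree $p^i$ so that it is integral and nonzero modulo $p$. Call it $X^{(i)}$.
Put
$$\omega_H^{(i)}=\frac{\rho_HX^{(i)}}{L_H}\,dL_H~.$$
By Gauss's lemma this vector-valued $1$-form is integral. By \eqref{dX},
\begin{equation}\label{dXi}
dX^{(i)}=\frac{p^i}h\sum_H\omega_H^{(i)}\equiv0 \mod p^i~.
\end{equation}
By Lemma \ref{L3} (2), after multiplying by a unit we have $X^{(i)}\equiv u^{[p^i]} \bmod p$.
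This proves the last assertion, and also \eqref{dwork} for $i=1$.
Moreover $L_H\,d\omega^{(i)}_H=\rho_H\,dX^{(i)}\wedge dL_H$, so Gauss's lemma gives
\begin{equation}\label{closed}
d\omega_H^{(i)}\equiv0 \mod p^i~.
\end{equation}

{\it Step 2: higher congruences.}
The map $\varphi=X^{(1)}$ is a $G$-equivariant Frobenius lift.
Let $i\geq2$, suppose that $X^{(i-1)}$ has been fixed, and put
$$Z=X^{(i)}-X^{(i-1)}\circ\varphi~.$$
This map is equivariant, homogeneous of degree $p^i$, and divisible by $p$.
By Lemma \ref{L1} (2), \eqref{dwork} is equivalent to $Z\equiv0 \bmod p^i$.
Assume that $Z\equiv0 \bmod p^r$ with $1\leq r<i$. It suffices to show that a rescaling of $X^{(i)}$ increases $r$ by one.

Fix $H$. Complete $L_H$ to a $\Zp$-basis of the integral linear forms, and let $\sigma_H$ be the Frobenius lift which raises these coordinates to the $p$-th power. Then
$$p^{-1}\sigma_H^*\omega_H^{(i-1)}=\frac{\rho_H(X^{(i-1)}\circ\sigma_H)}{L_H}\,dL_H~.$$
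By Lemma \ref{L1} (2) and our assumption, $X^{(i-1)}\circ\sigma_H\equiv X^{(i-1)}\circ\varphi\equiv X^{(i)} \bmod p^r$.
Hence $p^{-1}\sigma_H^*\omega_H^{(i-1)}\equiv\omega_H^{(i)} \bmod p^r$.
Since $r\leq i-1$, \eqref{closed} allows us to apply Lemma \ref{L2} and replace $\sigma_H$ by $\varphi$, at the cost of the differential of an integral map.
Summing over $H$ and using \eqref{dXi}, we obtain
$$p^{-i}dZ=\frac1h\sum_H\Big(\omega_H^{(i)}-p^{-1}\varphi^*\omega_H^{(i-1)}\Big)\equiv dF \mod p^r$$
for an integral map $F$. We may replace $F$ by its homogeneous part of degree $p^i$.

The map $Z'=p^{-r}(Z-p^iF)$ is integral and satisfies $dZ'\equiv0 \bmod p^i$.
As $r<i$, it is congruent modulo $p$ to the equivariant map $p^{-r}Z$.
By Lemma \ref{L3} (2), $p^{-r}Z\equiv c\,u^{[p^i]}\equiv cX^{(i)} \bmod p$ for some $c\in\Zp$.
Replacing $X^{(i)}$ by $(1-cp^r)X^{(i)}$, we get $Z\equiv0 \bmod p^{r+1}$. \qed

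%%%%%%%%%%%%%
\section{Good basic invariants and Steenrod operations}\label{sec:wu}
%%%%%%%%%%%%%
In this section $p>h$. Then $p$ does not divide $|G|=d_1\cdots d_n$. We put $m=\lfloor p/h\rfloor$.

\subsection{Integrality}
\begin{proposition}\label{integral}
Let $G\subset GL_n(\Zp)$ be as in \S\ref{sec:goodpre}.
There is a set $x$ of good basic invariants such that
$$\Zp[u]^G=\Zp[x]~,\qquad\Fp[u]^G=\Fp[x]~,\qquad\det(\partial x^\alpha/\partial u^j)\not\equiv0 \mod p~.$$
If $G$ is a duality group, then $\mathcal{G}^\gamma\in\Zp[x]$.
If $p\equiv1 \bmod h$, we can take $z$ to be a $\Zp$-basis of the integral linear forms and $x$ to be compatible with $z$.
\end{proposition}
\begin{proof}
Since $p\nmid|G|$, the group $G$ acts faithfully on $\Fp^n$ as a reflection group, and taking invariants commutes with reduction.
By the Chevalley--Shephard--Todd theorem, $\Fp[u]^G$ is a polynomial ring.
By Nakayama's lemma, homogeneous lifts of its generators generate $\Zp[u]^G$. They form a set of basic invariants.

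Put $\mathcal{O}=\Zp[\zeta]$. As $p\nmid h$, the element $g$ is diagonalizable over $\mathcal{O}$. So we can take $q_1=q,q_2,\ldots,q_n$ to be a basis of $\mathcal{O}^n$.
Let $S\subset G$ be the stabilizer of the reduction of $q$. It is normalized by $g$.
Hence $q'=|S|^{-1}\sum_{s\in S}sq$ satisfies $gq'=\zeta q'$ and $q'\equiv q \bmod p$.
So $q'$ is a nonzero multiple of $q$. Thus $S$ fixes the regular vector $q$, and $S$ is trivial by Steinberg's theorem.
The quotient map modulo $p$ is therefore \'etale at the reduction of $q$, that is, $J(q)\in GL_n(\mathcal{O})$.

In \eqref{gooddef} we have $|a|\leq h/2<p$. So Theorem \ref{KM1} (1) produces good and compatible basic invariants $\tilde x$ which generate $\mathcal{O}[u]^G$.
In Theorem \ref{KM2} (3) we have $|a|\leq h<p$, so their potential vector field has coefficients in $\mathcal{O}$.
If $p\equiv1 \bmod h$, then $\mathcal{O}=\Zp$ and we take $x=\tilde x$.

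In general, let $x$ be a homogeneous $\Zp$-basis of $\mathcal{I}\cap\Zp[u]$.
Since $\mathcal{I}$ is defined over $\Qp$, both $x$ and $\tilde x$ are $\mathcal{O}$-bases of $\mathcal{I}\cap\mathcal{O}[u]$. So they differ by an element of $GL_n(\mathcal{O})$.
This change rescales $\partial_1$, and hence the multiplication, by a unit of $\mathcal{O}$.
All the assertions now follow from $\mathcal{O}\cap\Qp=\Zp$.
\end{proof}

We fix such a set $x$. When $p\equiv1 \bmod h$ we choose it as in the last sentence of the proposition.

\subsection{A characterization of good basic invariants}
The derivations of $\Fp[u]^G$ of degree $-h$ form a line, spanned by $\partial_1$.
So up to a scalar, the derivation $(\mathrm{ad}\,\partial_1)^m\St^1$ does not depend on the choice of basic invariants.

\begin{theorem}\label{good}
Let $G\subset GL_n(\Zp)$ be as in \S\ref{sec:goodpre}, and let $p=mh+1$. Then
$$\mathcal{N}:=\frac{(\mathrm{ad}\,\partial_1)^m\St^1}{m!\,h^m}=\sum_{\gamma=1}^n(d_\gamma-1)x^\gamma\partial_\gamma~.$$
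A homogeneous element $f\in\Fp[u]^G$ with $0<\deg f\leq h$ is a linear combination of good basic invariants if and only if
$$\mathcal{N}f=(\deg f-1)f~.$$
\end{theorem}
\begin{proof}
We restrict polynomials to the hyperplane $z^1=1$ and give $z^\alpha$ the weight $d_\alpha$ for $\alpha\geq2$.
Write $\sim$ for equality over $\Fp$ up to terms of weight greater than $h$.
By Theorem \ref{KM1} (3),
$$x^1\sim1/h~,\qquad x^\gamma\sim z^\gamma\quad(\gamma\geq2)~.$$
We have $\St^1=\sum_\alpha(z^\alpha)^p\,\partial/\partial z^\alpha$, and $(z^\alpha)^p\sim0$ for $\alpha\geq2$. So by Euler's identity,
$$\St^1x^\gamma\sim\frac{\partial x^\gamma}{\partial z^1}=\Big(d_\gamma-\sum_{\alpha\geq2}z^\alpha\frac{\partial}{\partial z^\alpha}\Big)x^\gamma\sim
\begin{cases}1&(\gamma=1)\\(d_\gamma-1)z^\gamma&(\gamma\geq2)~.\end{cases}$$
On the other hand, $\St^1x^\gamma$ is a combination of monomials $(x^1)^jx^b$ with $b_1=0$ and $b\cdot d=d_\gamma+(m-j)h$.
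Such a monomial satisfies $(x^1)^jx^b\sim h^{-j}z^b$, and $z^b$ has weight at most $h$ exactly when $j\geq m$.
Comparing coefficients, we find
$$\St^1x^1=h^{m+1}(x^1)^{m+1}+\cdots,\qquad\St^1x^\gamma=h^m(d_\gamma-1)(x^1)^mx^\gamma+\cdots\quad(\gamma\geq2)~,$$
where the omitted terms have degree less than $m$ in $x^1$.
Applying $\partial_1^m$ and using $(m+1)h\equiv h-1$ gives the formula for $\mathcal{N}$.

Consequently $\mathcal{N}x^a=(a\cdot d-|a|)x^a$. If $0<a\cdot d\leq h$, then $1\leq|a|<p$. This proves the second assertion.
\end{proof}

The scalar in the definition of $\mathcal{N}$ can be fixed without reference to $z$, by the condition $[\partial_1,\mathcal{N}]=(h-1)\partial_1$.

\subsection{Wu formula}
In the remainder of this section and in \S\ref{sec:top}, $G$ is a duality group. Let $\delta$ be the index with $d_\delta=(m+1)h+1-p$ (Lemma \ref{L3} (1)).

\begin{theorem}\label{wu}
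Let $p>h$. The vector fields $Y_{\delta,j}$ $(j\leq m+1)$ have coefficients in $\Zp[x]$, and there is $\kappa\in\Fp^\times$ such that
\begin{equation}\label{wu1}
\St^1x^\gamma=\kappa\,(d_\gamma-1)\,Y^\gamma_{\delta,m+1}\qquad(1\leq\gamma\leq n)
\end{equation}
in $\Fp[x]$. Equivalently, the column vector $\St^1x$ is
\begin{equation}\label{wu2}
\St^1x=\kappa\, U(\Lambda-hI)^{-1}U(\Lambda-2hI)^{-1}U\cdots(\Lambda-mhI)^{-1}U\bm{e}_{\delta}~.
\end{equation}
If $p\equiv1 \bmod h$, then $\delta=1$ and $\kappa=m!\,h^m$. Otherwise we can make $\kappa=1$ by multiplying $x^\delta$ by a unit.
\end{theorem}
\begin{proof}
For $1\leq j\leq m+1$, the diagonal entries of the matrix on the left of \eqref{recursion} are
$$jh+d_\gamma-d_\delta=p+(d_\gamma-1)-(m+1-j)h~.$$
They lie strictly between $0$ and $2p$. They differ from $p$ because $h\nmid d_\gamma-1$.
So they are units, and $Y_{\delta,j}\in\Zp[x]^n$ by induction.
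The same recursion shows that the right-hand sides of \eqref{wu1} and \eqref{wu2} are both $\kappa$ times the reduction of
$$X_{\delta,m+1}=(\Lambda+pI)Y_{\delta,m+1}=UY_{\delta,m}~.$$

By Theorem \ref{main}, $X^{(1)}=\tilde\kappa X_{\delta,m+1}$ with $\tilde\kappa\in\Qp^\times$. Moreover $X^{(1)}x^\gamma$ lies in $\Zp[u]^G=\Zp[x]$ and reduces to $\St^1x^\gamma$.
By Lemma \ref{Y} (2), the coefficient of $(x^1)^{m+1}$ in $X^\delta_{\delta,m+1}$ is
$$\frac{d_\delta-1+p}{(m+1)!}=\frac{h}{m!}~,$$
which is a unit. Hence $\tilde\kappa\in\Zp$.
Its reduction $\kappa$ is nonzero, because the Jacobian of $x$ is nonzero modulo $p$ and so $\St^1$ cannot annihilate all the $x^\gamma$.

If $p\equiv1 \bmod h$, the proof of Theorem \ref{good} gives $\kappa h/m!=h^{m+1}$.
If $\delta\neq1$, rescaling $x^\delta$ rescales the vector field $X_{\delta,m+1}$ and leaves the multiplication unchanged.
\end{proof}

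\begin{remark}
Theorem \ref{wu} determines all Steenrod operations on $\Fp[u]^G$.
Indeed $\St^i=(\St^1)^i/i!$ for $i<p$, and $\St^ix^\gamma=0$ for $i>d_\gamma$. The Cartan formula gives the rest.
\end{remark}

\subsection{Potential vector field and potential function}
If $G$ is a Coxeter group, then $d_n=2$. We normalize the flat metric by $\eta_{\alpha\beta}=C^n_{\alpha\beta}$.
The potential function $\mathcal{F}$ of the Frobenius manifold is the homogeneous polynomial of degree $2h+2$ with $\partial_\alpha\mathcal{F}=\sum_\beta\eta_{\alpha\beta}\mathcal{G}^\beta$ \cite[\S8]{KM}.

\begin{corollary}\label{potential}
Let $p=mh+1$. In $\Fp[x]$ we have
$$(R-1)\mathcal{G}^\gamma=\frac{\partial_1^{\,m-1}\St^1x^\gamma}{m!\,h^m(d_\gamma-1)}~.$$
If $G$ is a Coxeter group and $m\geq2$, then also
$$(R-2)\mathcal{F}=\frac{\partial_1^{\,m-2}\St^1x^n}{m!\,h^m}~.$$
These equations determine $\mathcal{G}^\gamma$ and $\mathcal{F}$ modulo $p$.
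\end{corollary}
\begin{proof}
Since $\partial_1Y_{1,j}=Y_{1,j-1}$, the first formula follows from \eqref{wu1} and Lemma \ref{Y} (4).
In the Coxeter case $\eta$ is constant, and
$$\partial_\alpha Y^n_{1,3}=\sum_\beta\eta_{\alpha\beta}Y_{1,2}^\beta=(R-1)\partial_\alpha\mathcal{F}=\partial_\alpha(R-2)\mathcal{F}~.$$
So $Y^n_{1,3}=(R-2)\mathcal{F}$.
The monomials $x^a$ of $\mathcal{G}^\gamma$ have $2\leq|a|\leq h$, and those of $\mathcal{F}$ have $3\leq|a|\leq h+1$. Thus $R-1$ and $R-2$ act on them by units of $\Zp$.
\end{proof}

For example, $\St^1$ of a generator of $H^4(BE_8;\mathbb{F}_{61})$ is a nonzero multiple of $(R-2)\mathcal{F}$, where $\mathcal{F}$ is the Frobenius potential of type $E_8$.

\begin{remark}
The group $G$ and its Saito structure are defined over a number field containing $\zeta$, and infinitely many primes split completely in this field.
So Theorem \ref{good} and Corollary \ref{potential} recover the natural Saito structure in characteristic zero from Steenrod operations.
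\end{remark}

%%%%%%%%%%%%%
\section{Classifying spaces}\label{sec:top}
%%%%%%%%%%%%%
Let $BT=K(\Zp^n,2)$, so that $H^*(BT;\Fp)=\Fp[u]$ with $u^j$ in cohomological degree $2$.
For $p>h$, let $B$ be the $p$-completion of the homotopy quotient of $BT$ by $G$.
It is simply connected, and $H^*(B;\Fp)=\Fp[u]^G$ as an algebra over the Steenrod algebra \cite{CE}.
If $G$ is the Weyl group of a compact simple Lie group $K$, then $B$ is the $p$-completion of $BK$.

\subsection{Chern character}
For $p\nmid h$, define the $G$-equivariant formal map
$$\ell(u)=\sum_{i\geq0}\frac{X^{(i)}(u)}{p^i}~.$$
In rank one we may take $X^{(i)}=u^{p^i}$, and then $\ell$ is the logarithm of the Artin--Hasse exponential.

\begin{corollary}\label{chern}
Let $p\nmid h$. Every component $\ell^j$ of $\ell$ satisfies $\exp\ell^j\in\Zp[[u]]$.
Put $y=\ell^{-1}(u)$. Then the Chern character identifies $K^0(BT;\Zp)$ with $\Zp[[y]]\subset\Qp[[u]]$, and $G$ acts linearly on $y$.
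If $p>h$, it identifies $K^0(B;\Zp)$ with $\Zp[[x^1(y),\ldots,x^n(y)]]$.
\end{corollary}
\begin{proof}
Dwork's lemma \cite{Dwork} says that a series $f\in\Qp[[u]]$ without constant term has integral exponential if $pf(u)-f(u^{[p]})\in p\Zp[[u]]$.
For $f=\ell^j$ this condition follows from \eqref{dwork}.
The image of $K^0(BT;\Zp)$ is the power series ring over $\Zp$ in the elements
$$e^{u^j}-1=\exp\ell^j(y)-1=y^j+\cdots\in\Zp[[y]]~,$$
so it equals $\Zp[[y]]$. The action on $y$ is linear because $\ell$ is equivariant.
For $p>h$ we have $K^0(B;\Zp)=K^0(BT;\Zp)^G$ by transfer, and Proposition \ref{integral} applies.
\end{proof}

\subsection{Whitehead products}
Let $p>h$. We need some standard facts on the homotopy groups of $B$.

The cohomology of $B$ is even, so the $x^\alpha$ lift to a map $B\to\prod_\alpha K(\Zp,2d_\alpha)$.
This map is a mod $p$ cohomology isomorphism in degrees less than $2p+2$.
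Hence there are classes $\iota_\alpha\in\pi_{2d_\alpha}(B)$ dual to the $x^\alpha$.
The product of their adjoints is a mod $p$ equivalence $\prod_\alpha S^{2d_\alpha-1}\to\Omega B$.

For $d\geq2$ and $0<j<4p-6$, the $p$-part of $\pi_{2d-1+j}(S^{2d-1})$ is $\mathbb{Z}/p$ if $j=2p-3$, and zero otherwise \cite[Ch.~XIII]{Toda}.
We choose the generator for which $\St^1$ sends the bottom class of the mapping cone to the top class.
Let $\nu_\gamma\in\pi_{2d_\gamma+2p-3}(B)$ be the composite of $\iota_\gamma$ with the suspension of this generator.
It follows that
\begin{equation}\label{pi}
\pi_{2M-1}(B)=\bigoplus_{\gamma:\,d_\gamma+p-1=M}\Fp\,\nu_\gamma\qquad(M\leq h+p-1)~.
\end{equation}

Take indices $\alpha_1,\ldots,\alpha_r$ $(r\geq2)$ with $M=\sum_id_{\alpha_i}\leq h+p-1$.
Let $T=\prod_iS^{2d_{\alpha_i}}$, with cohomology generators $s_1,\ldots,s_r$. Let $T'\subset T$ be the complement of the open top cell.
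We call a map $f$ from $T$ or $T'$ to $B$ {\it linear} if
$$f^*x^\beta=\sum_{i:\,\alpha_i=\beta}s_i\qquad(1\leq\beta\leq n)$$
in mod $p$ cohomology.
For $f:T'\to B$, let $w(f)\in\pi_{2M-1}(B)$ be the composite of $f$ with the attaching map of the top cell, oriented by $s_1\cdots s_r$.
This is an $r$-th order Whitehead product \cite{Porter}.
Finally, define the {\it descendant correlators}
$$\langle\alpha_1,\ldots,\alpha_r\rangle^\gamma=\partial_{\alpha_1}\cdots\partial_{\alpha_r}Y_{\delta,m+1}^\gamma(0)\in\Zp~.$$
For a Coxeter group these are the genus zero correlators of the Frobenius manifold with one descendant insertion $\tau_m(\partial_\delta)$, the index $\gamma$ being raised by $\eta$.

\begin{theorem}\label{whitehead}\
\begin{enumerate}
\item For every linear map $f:T'\to B$,
$$w(f)=-\kappa\sum_{\gamma=1}^n(d_\gamma-1)\,\langle\alpha_1,\ldots,\alpha_r\rangle^\gamma\,\nu_\gamma~.$$
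\item A linear map $T\to B$ exists if and only if the correlators of all subfamilies of $(\alpha_1,\ldots,\alpha_r)$ vanish modulo $p$. The same holds for $T'$ and proper subfamilies. In particular, a linear map $T'\to B$ always exists when $r\leq m+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the classical method of detecting Whitehead products by $\St^1$; compare \cite[\S2.1]{HKO}.

(1) By \eqref{pi} we can write $w(f)=\sum_\gamma c_\gamma\nu_\gamma$, the sum being over the $\gamma$ with $d_\gamma+p-1=M$.
For the other $\gamma$ the correlator vanishes by Lemma \ref{Y} (1).
Fix $\gamma$ with $d_\gamma+p-1=M$, and let $Q(x)$ be the right-hand side of \eqref{wu1}. As $M>h$, the polynomial $Q$ has no linear term.

Let $B'=B\cup_{w(f)}e^{2M}$, and let $\tau\in H^{2M}(B';\Fp)$ be the class of the new cell.
The classes $x^\beta$ extend uniquely to $B'$. By Theorem \ref{wu},
\begin{equation}\label{cone}
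\St^1x^\gamma-Q(x)=\lambda\tau
\end{equation}
for some $\lambda\in\Fp$. We compute $\lambda$ in two ways.

First, $w(f)$ is the composite of a suspension map $S^{2M-1}\to\bigvee_{d_\beta=d_\gamma}S^{2d_\beta}$ with $\bigvee\iota_\beta$.
Pull \eqref{cone} back to the mapping cone of the first map.
This cone is a suspension, so $Q(x)$ vanishes on it. We get $\lambda=c_\gamma$.

Second, $f$ extends to a map $T\to B'$ which pulls $\tau$ back to $s_1\cdots s_r$.
On $T$ the operation $\St^1$ vanishes, and $Q(x)$ becomes $\partial_{\alpha_1}\cdots\partial_{\alpha_r}Q(0)\,s_1\cdots s_r$.
Hence $\lambda=-\partial_{\alpha_1}\cdots\partial_{\alpha_r}Q(0)$. This proves (1).

(2) Correlators with fewer than $m+1$ entries vanish by Lemma \ref{Y} (3). In particular those with one entry vanish.
Necessity follows by applying (1) to each subproduct.

For sufficiency, start from the maps $\iota_{\alpha_i}$ and extend over the subproducts in order of the number of factors.
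By (1) each obstruction vanishes.
On a new subproduct, $f^*x^\beta$ can differ from the required class only by a multiple of the top class.
We remove this term by changing the extension on the top cell by a multiple of $\iota_\beta$.
\end{proof}

The Whitehead products $[\iota_\alpha,\iota_\beta]$ are adjoint to the Samelson products of the sphere factors of $\Omega B$.

\begin{corollary}\label{samelson}
If $h<p<2h$, then, up to the sign convention for Whitehead products,
$$[\iota_\alpha,\iota_\beta]=-\kappa\sum_{\gamma=1}^n(d_\gamma-1)\,(\partial_\alpha*\partial_\beta*\partial_\delta)^\gamma\big|_{x=0}\;\nu_\gamma~.$$
If $p>2h$, all these products vanish.
\end{corollary}
\begin{proof}
We have $d_\alpha+d_\beta\leq2h\leq h+p-1$. Apply Theorem \ref{whitehead} (1) to $\iota_\alpha\vee\iota_\beta$, and use Lemma \ref{Y} (3).
\end{proof}

\begin{remark}
If $p=h+1$, then $\partial_\delta$ is the unit. So the Samelson products form the multiplication table of the tangent algebra at the origin, with the $\gamma$-th component scaled by $-\kappa(d_\gamma-1)$.
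In types $ADE$ and in characteristic zero, this algebra is the Milnor algebra of the simple singularity.
For Lie groups, the nonvanishing of these Samelson products was determined by Bott \cite{Bott} for the unitary and symplectic groups, and by Hamanaka--Kono \cite{HK} and Hasui--Kishimoto--Ohsita \cite{HKO} for the exceptional groups.
\end{remark}

%%%%%%%%%%%%%
\section{Examples}\label{sec:ex}
%%%%%%%%%%%%%
We check the formulas against the good basic invariants and potentials listed in \cite[\S9, \S10]{KM}. In this section, indices of coordinates are written as subscripts.

\subsection{$G_5$ at $p=13$}
The degrees are $12,6$. After a common rescaling, the coordinates $z_1,z_2$ of \cite[\S9.1]{KM} form a $\mathbb{Z}_{13}$-basis. We have
$$x_1=\frac1{12}(z_1^{12}-33z_1^8z_2^4-33z_1^4z_2^8+z_2^{12})~,\qquad x_2=z_1^5z_2-z_1z_2^5~,$$
$$\mathcal{G}^1=\frac{x_1^2}2-\frac{x_2^4}4~,\qquad\mathcal{G}^2=x_1x_2~.$$
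Theorem \ref{wu} with $m=1$ and $\kappa=12$ gives
$$\St^1x_1=132\Big(\frac{x_1^2}2-\frac{3x_2^4}4\Big)=x_1^2+5x_2^4~,\qquad\St^1x_2=60x_1x_2=8x_1x_2~.$$
Both can be verified by substitution. For instance,
$$60x_1x_2=5z_1^{17}z_2-170z_1^{13}z_2^5+170z_1^5z_2^{13}-5z_1z_2^{17}~,$$
and $170\equiv1 \bmod13$. So this equals $(z_1^{13}\,\partial/\partial z_1+z_2^{13}\,\partial/\partial z_2)\,x_2$.

\subsection{$G(6,6,2)$ at $p=11$}
This is the Weyl group of type $G_2$. Here $m=1$ and $\delta=2$.
Take $z_1=u_1+\zeta u_2$ and $z_2=u_1+\zeta^{-1}u_2$, so that $\St^1z_1=z_2^{11}$ and $\St^1z_2=z_1^{11}$. We have
$$x_1=\frac{z_1^6+z_2^6}6~,\quad x_2=z_1z_2~,\quad
U=\begin{bmatrix}6x_1&2x_2^5\\2x_2&6x_1\end{bmatrix},\quad
(\Lambda-6I)^{-1}=\begin{bmatrix}-1&0\\0&2\end{bmatrix}$$
over $\mathbb{F}_{11}$. Formula \eqref{wu2} reads
$$\St^1x_1=\kappa\,x_1x_2^5~,\qquad\St^1x_2=\kappa\,(6x_1^2-4x_2^6)~.$$
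Direct computation gives $\St^1x_1=6x_1x_2^5$ and $\St^1x_2=3x_1^2-2x_2^6$. These agree with the formula for $\kappa=6$.
By Corollary \ref{samelson}, the only nonzero product is $[\iota_1,\iota_1]$, in agreement with \cite{HK}.

\subsection{$G(l,l,3)$ at $p=2l+1$}
Let $l\geq2$ and suppose that $p=2l+1$ is prime. Here we go in the opposite direction and find the good basic invariants from $\St^1$.
The invariants
$$\sigma_1=\sum_{i<j}u_i^lu_j^l~,\qquad\sigma_2=\sum_iu_i^l~,\qquad\sigma_3=u_1u_2u_3$$
have degrees $2l,l,3$. By Newton's identities,
\begin{align*}
\St^1\sigma_1&=l(\sigma_1\sigma_2^2-2\sigma_1^2-\sigma_2\sigma_3^l)~,\\
\St^1\sigma_2&=l(\sigma_2^3-3\sigma_1\sigma_2+3\sigma_3^l)~,\\
\St^1\sigma_3&=(\sigma_2^2-2\sigma_1)\sigma_3~.
\end{align*}
Since $l=-1/2$ in $\Fp$, the normalized derivation of Theorem \ref{good} is $\mathcal{N}=-[\partial/\partial\sigma_1,\St^1]$. It satisfies
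$$\mathcal{N}\sigma_1=(2l-1)\sigma_1+\tfrac12\sigma_2^2~,\qquad\mathcal{N}\sigma_2=(l-1)\sigma_2~,\qquad\mathcal{N}\sigma_3=2\sigma_3~.$$
In degrees at most $2l$, the solutions of $\mathcal{N}f=(\deg f-1)f$ are spanned by
$$\sigma_1+\frac12\sigma_2^2=\sigma_1-\frac1{4l}\sigma_2^2~,\qquad\sigma_2~,\qquad\sigma_3~.$$
Up to scalars, these are the reductions of the good basic invariants found in \cite[\S10.1]{KM}.

\end{document}
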